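# A sharp test for fractal boundaries based on the basin entropy of needles

Claude

*Autonomous unpublished manuscript*

## Abstract

The $S_{bb}$ fractality test examines basins of attraction at one scale by comparing their boundary basin entropy with that of a flat boundary. It gives only a sufficient condition, and its grid error was obtained from a numerical fit in two dimensions. We show that it can miss boundaries with an uncertainty exponent arbitrarily close to zero, and we introduce the *tip entropy test*, which uses line segments as boxes. The test rests on a sharp inequality: the mean surprisal of the endpoint of a segment is at most twice the basin entropy. The relative deficit is exactly one minus the logarithmic slope of the basin entropy. It tends to zero for every boundary of finite area, and it stays above an explicit positive constant at every small scale for every fractal boundary with power-law uncertainty. Between these two classes the test is therefore necessary and sufficient. The inequality also holds exactly on finite grids, for any number of basins and in any dimension, and we give finite-sample error bounds.

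## 1. Introduction

When several attractors or exits coexist, the fate of an orbit depends on the basin in which it starts. How well this fate can be predicted depends on the basin boundaries. If they are smooth, halving the error in the initial state halves the risk of a wrong prediction. If they are fractal, the gain can be far smaller.

The standard measure of this effect is the *uncertainty exponent* $\alpha$ [1], usually obtained by a fit over many scales. The *basin entropy* of Daza et al. [2] works instead at a given box size, and their $\ln 2$ criterion detects some fractal boundaries among three or more basins. Puy, Daza, Wagemakers and Sanjuán [3] strengthened this criterion into the *$S_{bb}$ fractality test*, reviewed in [4]. It declares a boundary fractal when the mean entropy of the boundary boxes differs from the flat value, which is $0.4395\ldots$ for disks. As those authors note, a fractal may happen to give the same mean. They also leave open the effect of finite grids beyond two dimensions.

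Other methods estimate the boundary dimension from the scaling of the basin entropy [5], of the frequency of basin changes near a boundary point [6], or of the number of basin components [7]. Each involves fitting a power law. Ref. [7] includes a fit on a single grid, but reports that it breaks down for thin components. To our knowledge, no single-scale test has come with a proof that it detects the fractal boundaries in a general class.

The aim of this paper is to give such a test. We take segments, or *needles*, as boxes, and we record where each needle starts in addition to its basin fractions. Probing a boundary with needles goes back to Buffon and Crofton, and related two-point statistics underlie algorithms for testing surface area [8, 9]. Cheeger, Kleiner and Naor [10] bounded the non-monotonicity of a set along lines, summed over scales, by its perimeter, which is a precedent for Theorem 2(a) below. Our contribution is a sharp inequality for the Shannon basin entropy, its exact counterpart on grids, and the resulting test.

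Section 2 fixes the definitions. Section 3 derives the test for exactly known basins, and Section 4 treats finite grids and samples. Section 5 contains a recipe and an example on which the $S_{bb}$ test fails. Section 6 discusses the dimension of the phase space, and Section 7 concludes.

## 2. Basin entropy of needles and the meaning of fractality

Let the phase space $\Omega$ be a flat rectangular torus of dimension $D$. A rectangular window is reduced to this case by reflection in its sides. The basins $A_1,\dots,A_M$, with $M\ge2$, are measurable sets of positive volume that partition $\Omega$, and $K(x)$ is the label of the basin of $x$. All scales are small compared with the sides of $\Omega$.

We choose $x$ uniformly in $\Omega$ and a direction $e$ uniformly among the coordinate vectors $\pm e_1,\dots,\pm e_D$. Averages over this choice are written $\langle\cdot\rangle$. Define

$$
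g(r)=\Pr[K(x+re)\ne K(x)],\qquad f(\varepsilon)=\frac1\varepsilon\int_0^\varepsilon g(r)\,dr .
$$

Thus $f$ is the probability that a random error of size at most $\varepsilon$ changes the final state. The uncertainty exponent is $\alpha=\lim_{\varepsilon\to0}\ln f/\ln\varepsilon$, when this limit exists. The triangle inequality gives

$$
g(r+r')\le g(r)+g(r'),\qquad |g(r)-g(r')|\le g(|r-r'|),\qquad g\le 2f, \tag{1}
$$

where the last bound follows by averaging the first.

We call a line parallel to an axis a *row*, and a point where the label changes along a row a *crossing*, disregarding sets of zero length. Let $\rho\in(0,\infty]$ be the mean number of crossings per unit length. It is standard [11, 12] that

$$
g(r)\le\rho r,\qquad \lim_{r\to0}g(r)/r=\rho, \tag{2}
$$

and that $\rho<\infty$ exactly when all the basins have finite perimeter.

We call the boundary *regular* if $\rho<\infty$ and *fractal* otherwise. Every boundary of finite $(D-1)$-dimensional area is regular, including those with corners and junctions. A *scaling fractal* is a boundary for which

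$$
c_1\varepsilon^\alpha\le f(\varepsilon)\le c_2\varepsilon^\alpha\quad\text{for }\varepsilon\le\varepsilon_0,\qquad 0<\alpha<1, \tag{3}
$$

with $c_1,c_2>0$. This is the law of final state sensitivity [1], with an oscillating prefactor allowed.

For a regular boundary, a crossing is *isolated* if its row has no other crossing within distance $\varepsilon$. Let $q(\varepsilon)$ be the fraction of crossings that are not isolated. Almost every row has finitely many crossings, so $q(\varepsilon)\to0$ by dominated convergence.

The *needle* with *tip* $x$ is the segment $\{x+re:0\le r\le\varepsilon\}$. Let $p_k$ be the fraction of its length in $A_k$, and let $p=p_{K(x)}$ be the fraction that shares the fate of the tip. The basin entropy and the *tip entropy* are

$$
S_b(\varepsilon)=\Big\langle-\sum_kp_k\ln p_k\Big\rangle,\qquad S_t(\varepsilon)=\langle-\ln p\rangle . \tag{4}
$$

Only *boundary needles*, those meeting more than one basin, contribute to either average.

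We record two properties of $S_t$. First,

$$
\Pr(p<u)\le Mu. \tag{5}
$$

To see this, consider the tips in $A_k$ with $p<u$ inside a piece of row of length $\varepsilon$. All those ahead of any one of them lie on its needle, so their total length is at most $u\varepsilon$. By (5), $-\ln p$ has an exponential tail uniformly in $\varepsilon$. Hence $S_t$ is finite and continuous.

Second,

$$
f(\varepsilon)\le S_t(\varepsilon)\le\int_0^\varepsilon g(r)\,\frac{dr}{r}. \tag{6}
$$

The lower bound follows from $-\ln p\ge1-p$. For the upper bound, the set of $r\in[0,\varepsilon]$ with $K(x+re)\ne K(x)$ has length $(1-p)\varepsilon$. The integral of $1/r$ over this set is at least $\int_{p\varepsilon}^{\varepsilon}dr/r=-\ln p$.

## 3. Beyond the $S_{bb}$ test: the tip entropy test

As a needle slides over an isolated crossing, $p$ is uniform in $(0,1)$. The mean entropy is then $1/2$, which is the $D=1$ value in [3], and the mean of $-\ln p$ is $1$. We therefore consider the statistic

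$$
\alpha_\varepsilon=\frac{S_t(\varepsilon)}{S_b(\varepsilon)}-1, \tag{7}
$$

which equals one for a flat boundary. It requires only boundary needles of one length.

The flat value of $S_{bb}$ lies in the interior of its range, so different structures can cancel in the average. The next theorem shows that the flat value of $\alpha_\varepsilon$ is its maximum.

**Theorem 1.** *For any basins and any scale,*

$$
\alpha_\varepsilon=\frac{d\ln S_b}{d\ln\varepsilon}\qquad\text{and}\qquad S_t(\varepsilon)\le2S_b(\varepsilon).
$$

*Thus $\alpha_\varepsilon\le1$. Equality holds if and only if almost every needle contains at most one crossing.*

**Proof.** *The slope.* Let $m_k(r)$ be the length of $A_k$ in the first $r$ units of a needle. The function $\Psi(r)=r\ln r-\sum_km_k\ln m_k$ is absolutely continuous, and $\langle\Psi(\varepsilon)\rangle=\varepsilon S_b(\varepsilon)$. Almost everywhere,

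$$
\Psi'(r)=-\ln\frac{m_{K(x+re)}(r)}{r}.
$$

This is $-\ln p$ for the reversed needle of length $r$ with tip $x+re$. Averaging gives

$$
\varepsilon S_b(\varepsilon)=\int_0^\varepsilon S_t(r)\,dr, \tag{8}
$$

and differentiation gives the first claim.

*The inequality.* Fix $0<v<\varepsilon$, and use a coordinate along the row that increases in the direction $e$. For a point $y$, let $p_L$ and $p_R$ be the fractions of $[y-v,y]$ and $[y,y+\varepsilon-v]$ occupied by the basin of $y$. We claim that for $0<u<1$,

$$
\Pr(p<u)\le\Pr\big(\min(p_L,p_R)<u\big). \tag{9}
$$

Move each $x\in A_k$ forward to the point $y\in A_k$ for which $A_k\cap[x,y]$ has length $uv$. If the part of the periodic row in $A_k$ is parametrized by its own length, this map is a rotation. It is therefore defined almost everywhere and preserves the uniform measure.

Suppose that $p<u$ at $x$. There are two cases.

- If $y-x>v$, then $[x,y-v]$ contains a positive length of $A_k$, for almost every such $x$. So $[y-v,y]$ contains less than $uv$, and $p_L<u$ at $y$.
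- If $y-x\le v$, then $[y,y+\varepsilon-v]\subset[y,x+\varepsilon]$. The latter contains less than $u\varepsilon-uv$ of $A_k$, so $p_R<u$ at $y$.

This proves (9). Integrating it against $du/u$ gives $S_t(\varepsilon)\le\langle-\ln\min(p_L,p_R)\rangle$, that is,

$$
S_t(\varepsilon)\le S_t(v)+S_t(\varepsilon-v)-\langle-\ln\max(p_L,p_R)\rangle. \tag{10}
$$

In particular, $S_t$ is subadditive. Averaging over $v$ and using (8), we find

$$
2S_b-S_t\ \ge\ B(\varepsilon):=\frac1\varepsilon\int_0^\varepsilon\langle-\ln\max(p_L,p_R)\rangle\,dv\ \ge0. \tag{11}
$$

*The equality case.* Suppose $B=0$. Then on almost every needle, almost every point shares its basin with the whole part before it or the whole part after it. The maximal initial and final pieces of constant label therefore cover the needle, so there is at most one crossing. Conversely, if almost no needle has two crossings, the values $1/2$ and $1$ computed above give $S_t=2S_b$. ∎

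We can now describe what the test detects.

**Theorem 2.**

*(a) For any basins,*

$$
\int_0^\varepsilon(1-\alpha_r)\frac{dr}{r}=\ln\frac{\rho\,\varepsilon}{2S_b(\varepsilon)}. \tag{12}
$$

*Hence the boundary is fractal if and only if this integral diverges. For a regular boundary, $1-\alpha_\varepsilon\le2q(\varepsilon)\to0$.*

*(b) For a scaling fractal and every $\varepsilon\le\varepsilon_0$,*

$$
1-\alpha_\varepsilon\ \ge\ \kappa:=\frac{\alpha}{16}\Big(\frac{c_1}{2c_2}\Big)^{3/(1-\alpha)}. \tag{13}
$$

*(c) If $\alpha$ exists, then for fixed $\varepsilon_0$ the average of $\alpha_r$ over $\ln r\in[\ln\varepsilon,\ln\varepsilon_0]$ tends to $\alpha$ as $\varepsilon\to0$. If moreover $S_b\sim C\varepsilon^\alpha$ with $C,\alpha>0$, then $\alpha_\varepsilon\to\alpha$.*

**Proof.** (a) By (2), (6) and (8), $S_t\le\rho\varepsilon$ and $S_b\le\rho\varepsilon/2$. If $\rho<\infty$, the isolated crossings alone give $S_t\ge(1-q)\rho\varepsilon$. Hence $\alpha_\varepsilon\ge1-2q$ and $S_t/\varepsilon\to\rho$. If $\rho=\infty$, then $S_t/\varepsilon\ge f/\varepsilon\to\infty$. In both cases (8) gives $S_b/\varepsilon\to\rho/2$. Integrating $d\ln(S_b/\varepsilon)/d\ln\varepsilon=\alpha_\varepsilon-1$ yields (12).

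(b) Let $W(r,r')$ be the probability that $K(y)$ differs from both $K(y-re)$ and $K(y+r'e)$. Checking the possible labels of the three points gives

$$
2W(r,r')\ge\Delta(r,r'):=g(r)+g(r')-g(r+r')\ge0.
$$

Since $-\ln\max(p_L,p_R)\ge(1-p_L)(1-p_R)$,

$$
B\ge\frac1\varepsilon\int_0^\varepsilon\frac{dv}{v(\varepsilon-v)}\int_0^v\!\!\int_0^{\varepsilon-v}W(r,r')\,dr'\,dr .
$$

A pair with $r+r'\le\varepsilon/2$ occurs for a range of $v$ of length at least $\varepsilon/2$, and $v(\varepsilon-v)\le\varepsilon^2/4$. Therefore

$$
B\ge I(\varepsilon):=\frac1{\varepsilon^2}\iint_{r+r'\le\varepsilon/2}\Delta\,dr\,dr'=\frac1{\varepsilon^2}\int_0^{\varepsilon/2}w\,[2f(w)-g(w)]\,dw. \tag{14}
$$

Put $\gamma(w)=f(w)/w$. The last integrand equals $-w^3\gamma'(w)$, and it is nonnegative by (1). Choose $\lambda$ with $\lambda^{1-\alpha}=c_1/(2c_2)$. Then (3) gives $\gamma(\lambda\varepsilon/2)-\gamma(\varepsilon/2)\ge c_2\varepsilon^{\alpha-1}$. Keeping only $w\ge\lambda\varepsilon/2$, we obtain

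$$
I(\varepsilon)\ge\lambda^3c_2\varepsilon^\alpha/8. \tag{15}
$$

On the other hand, (1), (6) and (8) give $S_b\le2c_2\varepsilon^\alpha/\alpha$. Since $1-\alpha_\varepsilon\ge B/S_b$, (13) follows.

(c) If $f=\varepsilon^{\alpha+o(1)}$, then (1), (6) and (8) give $S_b=\varepsilon^{\alpha+o(1)}$. For $\alpha=0$ the upper bound is simply $S_b\le\ln M$. The first statement follows by integrating the slope.

For the second, put $F(\varepsilon)=\varepsilon S_b(\varepsilon)$. Subadditivity gives

$$
S_t(\varepsilon+r)-S_t(r)\le S_t(\varepsilon)\le S_t(\varepsilon-r)+S_t(r).
$$

Averaging over $0<r<\eta\varepsilon$, with $0<\eta<1$, we get

$$
\frac{F(\varepsilon+\eta\varepsilon)-F(\varepsilon)}{\eta\varepsilon}-S_b(\eta\varepsilon)\le S_t(\varepsilon)\le\frac{F(\varepsilon)-F(\varepsilon-\eta\varepsilon)}{\eta\varepsilon}+S_b(\eta\varepsilon).
$$

Divide by $C\varepsilon^\alpha$, let $\varepsilon\to0$, and then let $\eta\to0$. Both bounds tend to $1+\alpha$. ∎

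We can state the *tip entropy test* as follows: *a boundary that is either regular or a scaling fractal is fractal if and only if $\alpha_\varepsilon$ stays away from one at small scales.* By (13), any one sufficiently small scale will do, whatever the oscillations of the prefactor in (3).

## 4. Finite grids and finite samples

Suppose now that a needle consists of $n=\ell+1$ points with spacing $h=\varepsilon/\ell$. Its tip is uniform either on a fixed periodic grid or in $\Omega$. The second choice amounts to a randomly shifted grid.

Let $n_k$ points lie in $A_k$, and let $m$ be the number of points other than the tip that share its basin. With the harmonic numbers $H_j=\sum_{i=1}^j1/i$ and $H_0=0$, define

$$
\hat s=\sum_k\frac{n_k}{n}(H_n-H_{n_k}),\qquad \hat t=H_\ell-H_m. \tag{16}
$$

The first expression is known as the mean Shannon entropy under a Dirichlet distribution with parameters $n_k$ [13]. We use it because it makes the flat value exact.

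Write $\hat S_b(\ell)=\langle\hat s\rangle$, $\hat S_t(\ell)=\langle\hat t\rangle$ and $\hat\alpha=\hat S_t/\hat S_b-1$, assuming that boundary needles occur. In (17) and (18) the spacing $h$ is held fixed.

**Theorem 3.**

*(a) For every $\ell$ and $D$, $\hat\alpha\le1$. Equality holds if and only if almost no needle has two changes of label. In that case the means of $\hat s$ and $\hat t$ over boundary needles are exactly $1/2$ and $1$.*

*For a randomly shifted grid, the following also hold.*

*(b) For a regular boundary, $1-\hat\alpha\le2q(\varepsilon)$.*

*(c) For a scaling fractal and every $\varepsilon\le\varepsilon_0$, $1-\hat\alpha\ge\kappa-C_0\ell^{-\alpha}$, where $C_0$ is an absolute constant.*

*(d) At fixed $\varepsilon$, $\hat\alpha\to\alpha_\varepsilon$ as $\ell\to\infty$.*

**Proof.** (a) We have $jH_j-(j-1)H_{j-1}=1+H_{j-1}$. Adding a point to a needle therefore increases $n\hat s=nH_n-\sum_kn_kH_{n_k}$ by the value of $\hat t$ with the new point as tip. Hence

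$$
(\ell+1)\hat S_b(\ell)=\sum_{i=0}^\ell\hat S_t(i). \tag{17}
$$

Fix $0\le i\le\ell$. For a point $y$, let $m_L$ and $m_R$ count the points with its label among the $i$ preceding and the $\ell-i$ following points. For integers $j_1,j_2\ge0$, we claim that

$$
\Pr(m<j_1+j_2)\le\Pr(m_L<j_1\ \text{or}\ m_R<j_2).
$$

Send $x$ to the $j_1$-th following point $y$ with the same label. On each basin this is a power of the first-return map of the translation by $he$, so it preserves the measure. Suppose $m<j_1+j_2$ at $x$. If $y$ is more than $i$ steps ahead, then $m_L<j_1$. Otherwise $m_R\le m-j_1<j_2$. This proves the claim.

Now let $J_1,J_2$ be independent binomial variables with $i$ and $\ell-i$ trials and success probability $u$. Their sum $J$ is binomial with $\ell$ trials. The beta integral gives $\int_0^1\Pr(J=j)\,du/u=1/j$ for $1\le j\le\ell$, so

$$
\hat t=\int_0^1\Pr(J>m)\,\frac{du}{u}.
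$$

The same representation holds for the two shorter needles. Apply the claim with $j_1=J_1$ and $j_2=J_2$, use inclusion–exclusion, and integrate against $du/u$. For given $m_L,m_R$, the intersection term is

$$
\int_0^1\Pr(J_1>m_L)\Pr(J_2>m_R)\frac{du}u\ \ge\ \frac{i-m_L}{i+1}\cdot\frac{\ell-i-m_R}{\ell-i+1}.
$$

Here we used $1/u\ge1$ and Chebyshev's integral inequality for two nondecreasing functions. We conclude that

$$
\hat S_t(\ell)\le\hat S_t(i)+\hat S_t(\ell-i)-\frac{\langle(i-m_L)(\ell-i-m_R)\rangle}{(i+1)(\ell-i+1)}. \tag{18}
$$

Averaging over $i$ and using (17) gives $\hat S_t\le2\hat S_b$. A needle with two changes has a point with a different label on each side. If such needles have positive probability, the inequality is therefore strict.

If they have probability zero, each change lies in $j$ needles of $j\le\ell$ steps in a given direction, and these contribute $\sum_{m=0}^{j-1}(H_j-H_m)=j$. Thus $\hat S_t(j)=j\hat S_t(1)$ and $\hat S_b(\ell)=\ell\hat S_t(1)/2$. Boundary needles have probability $\ell\hat S_t(1)$, which gives the stated means.

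(b) The argument for (6) gives

$$
\hat S_t(j)\le\sum_{i=1}^j\frac{g(ih)}{i}. \tag{19}
$$

By (2) and (17), $\hat S_b\le\rho\varepsilon/2$. The isolated crossings give $\hat S_t\ge(1-q)\rho\varepsilon$, and the claim follows.

(c) The numerator in the last term of (18) is the sum of $W(jh,j'h)$ over $j\le i$ and $j'\le\ell-i$. A pair with $j+j'\le\ell/2$ occurs for at least half the values of $i$, and the denominator is at most $(\ell+2)^2/4$. Hence

$$
2\hat S_b-\hat S_t\ge\frac1{(\ell+2)^2}\sum_{j+j'\le\ell/2}\Delta(jh,j'h).
$$

By (1) and (3), $|g(r)-g(r')|\le2c_2|r-r'|^\alpha$ on $[0,\varepsilon]$. This Riemann sum therefore differs from $I(\varepsilon)$ by at most an absolute constant times $c_2\varepsilon^\alpha\ell^{-\alpha}$. Equations (17) and (19) give $\hat S_b\le2c_2\varepsilon^\alpha/\alpha$, and (15) completes the proof.

(d) Since $\sup_{r\le h}g(r)\to0$, the fractions $n_k/n$ converge in mean to $p_k$. Also $\hat s\le\ln M$, because $H_n-H_{n_k}\le\ln(n/n_k)$. The argument for (5) gives $\Pr(m<j)\le Mj/n$, so $\hat t$ is uniformly integrable. Both averages therefore converge. ∎

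In particular, the flat value carries no systematic error, whatever the resolution or the angle between the boundary and the grid. In a window, padding each row with $\ell$ copies of its end labels before reflecting it also prevents spurious double crossings at the edges.

There remains the statistical error. Choose a tolerance $\theta\in[0,1]$ and an error probability $\delta$. Draw $N_b$ independent boundary needles, and declare the boundary fractal if

$$
\frac1{N_b}\sum_{i=1}^{N_b}\big[(2-\theta)\hat s(i)-\hat t(i)\big]>\Lambda\sqrt{\frac{\ln(1/\delta)}{2N_b}},\qquad\Lambda=2\ln M+H_\ell. \tag{20}
$$

Each term lies in an interval of length $\Lambda$. Its mean is $(1-\hat\alpha-\theta)\hat S_{bb}$, where $\hat S_{bb}$ is the mean of $\hat s$ over boundary needles. By Hoeffding's inequality [14], a one-sided deviation $z$ of the sample mean has probability at most $\exp(-2N_bz^2/\Lambda^2)$. This has two consequences.

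- If $1-\hat\alpha\le\theta$, then (20) holds with probability at most $\delta$.
- If $1-\hat\alpha\ge\theta+\eta$ with $\eta>0$, then (20) holds with probability at least $1-\delta$, provided that

$$
N_b\ge\frac{2\Lambda^2\ln(1/\delta)}{\eta^2\hat S_{bb}^2}. \tag{21}
$$

Every boundary needle has a label with $1\le n_k\le n/2$, so $\hat S_{bb}\ge1/(2n)$ for any basins.

## 5. Example of application

The **recipe for the tip entropy test** is the following.

1. **Choose the needle length $\varepsilon$ and the number of steps $\ell\ge2$.** The rows and columns of an existing basin diagram can be used.
2. **Choose the tolerance $\theta$.** Section 6 relates it to the curvature allowed for a smooth boundary.
3. **Draw needles at random, and keep the first $N_b$ that contain more than one label.**
4. **Compute $\hat s$ and $\hat t$ from (16).** The ratio $\sum\hat t/\sum\hat s$, minus one, estimates $\hat\alpha$.
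5. **Check condition (20).**

We compare the two tests on a system that can be treated analytically. Take $r_1,r_2>0$ with $r_1^d+r_2^d=1$, where $0<d<1$ and $\ln r_1/\ln r_2$ is irrational. Consider the open map

$$
x\mapsto x/r_1\ \text{ on }[0,r_1],\qquad x\mapsto(x-1+r_2)/r_2\ \text{ on }[1-r_2,1].
$$

An orbit that lands in $(r_1,1-r_2)$ escapes. It takes exit 1 if it lands in the central fraction $\xi\in(0,1/2]$ of that interval, and exit 2 otherwise.

The points that never escape form a Cantor set of dimension $d$, and $A_1$ consists of the central fraction $\xi$ of each of its gaps. We place $[0,1]$ in a longer circle, assign the rest of the circle to $A_2$, and add $D-1$ passive coordinates.

**Proposition 4.** *Let $S^*\in(0,\ln2)$ be the flat value of $S_{bb}$ for ball boxes in dimension $D$. For every $d$ close enough to one, there is a $\xi$ for which the boundary is a scaling fractal with $\alpha=1-d$ and, as $\varepsilon\to0$,*

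$$
S_{bb}(\varepsilon)\to S^*\ \text{ for balls},\qquad\text{whereas}\qquad\alpha_\varepsilon\to1-d.
$$

**Proof.** We use the renewal theorem [15, Ch. 7] in the following form. If $Y$ is piecewise continuous and locally bounded, and

$$
Y(\varepsilon)=r_1Y(\varepsilon/r_1)+r_2Y(\varepsilon/r_2)+O(\varepsilon), \tag{22}
$$

then $\varepsilon^{d-1}Y(\varepsilon)$ has a finite limit as $\varepsilon\to0$.

The number $G(\varepsilon)$ of gaps longer than $\varepsilon$ satisfies $G(\varepsilon)=G(\varepsilon/r_1)+G(\varepsilon/r_2)+1$ for small $\varepsilon$. Applying (22) to $\varepsilon G$ gives $G\sim b\varepsilon^{-d}$. Here $b>0$, because $\varepsilon^dG$ exceeds a convex combination of its values at larger scales. It follows that the gaps of length at most $\varepsilon$ have total length asymptotic to $b\beta\varepsilon^{1-d}$, where $\beta=d/(1-d)$.

Let $U$ be the $\varepsilon$-neighborhood of the boundary on the line, and let $V(\varepsilon)$ be its length. It contains every gap of length at most $\varepsilon$, and at most $6\varepsilon$ of each longer gap. Therefore

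$$
b\beta+o(1)\le\varepsilon^{d-1}V(\varepsilon)\le b(\beta+6)+o(1). \tag{23}
$$

*Needles.* The function $g(\varepsilon)$ is at most a constant times $V(\varepsilon)$, and each gap longer than $2\varepsilon/\xi$ supplies two isolated crossings. Hence (3) holds with $\alpha=1-d$, and $S_b$ is at least a constant times $\varepsilon^{1-d}$. The boundary consists of two scaled copies of itself and two further points, so $S_b$ satisfies (22). Thus $S_b\sim C\varepsilon^{1-d}$ with $C>0$, and Theorem 2(c) gives $\alpha_\varepsilon\to1-d$ for every $\xi$.

*Balls.* Let $s(x)$ be the entropy of the ball of radius $\varepsilon$ centered at $x$, and put

$$
Z(\varepsilon)=\int_U(s-S^*)\,dx=(S_{bb}-S^*)V.
$$

For $\varepsilon<\xi(1-r_1-r_2)/4$, the two further points are flat boundaries and contribute nothing to $Z$. Then (22) holds without its error term, and $\varepsilon^{d-1}Z$ tends to a limit $z(\xi)$.

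Set $y(t)=e^{(1-d)t}Z(e^{-t})$. The recursion shows that $\sum_ir_i^d\int_{t+\ln r_i}^ty$ is constant for large $t$. Thus $z(\xi)$ is a weighted average of $y$ over a bounded interval, which can be chosen locally uniformly in $\xi$. Since $Z$ is continuous in $(\xi,\varepsilon)$, $z$ is continuous. We show that it changes sign.

First take $\xi$ small. The integral of $p_1$ over $U$ is at most the length of $A_1$ within $2\varepsilon$ of the boundary. Summing over the gap lengths $L$,

$$
\int_Up_1\,dx\le\sum_L\min(\xi L,4\varepsilon)\sim b(\beta+1)\,\xi^d(4\varepsilon)^{1-d}.
$$

By (23), the mean of $p_1$ over $U$ is asymptotically $O(\xi^d)$. Concavity of the entropy then gives $\limsup S_{bb}<S^*$ for small $\xi$. So $z(\xi)<0$.

Now take $\xi=1/2$ and a small $\eta>0$. Call $x$ *good* if $[x-\varepsilon,x+\varepsilon]$ lies in $[0,1]$ and meets no gap longer than $\eta\varepsilon$. The primitive $\int_0^x(\mathbf 1_{A_1}-1/2)$ vanishes on the Cantor set, so it is bounded by $\eta\varepsilon$ on such an interval. Integrating by parts against the cross-sectional area of the ball gives $|p_1-1/2|\le C_D\eta$, with $C_D$ depending only on $D$. We can therefore fix $\eta$ and $S'>S^*$, independently of $d$, so that $s\ge S'$ at all good points.

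Remove from the gaps of length at most $\eta\varepsilon$ the points within $\varepsilon$ of a longer gap or of an end of $[0,1]$. What remains is good, and has length at least $b(\beta\eta^{1-d}-2\eta^{-d}+o(1))\varepsilon^{1-d}$. By (23),

$$
\liminf_{\varepsilon\to0}S_{bb}\ge S'\,\frac{\beta\eta^{1-d}-2\eta^{-d}}{\beta+6}.
$$

The right side tends to $S'$ as $d\to1$. So $z(1/2)>0$ for $d$ near one.

Hence $z(\xi)=0$ for some $\xi$, and for this value (23) gives $S_{bb}\to S^*$. ∎

These basins are almost maximally unpredictable, yet their $S_{bb}$ converges to the value for a straight boundary. The $\ln2$ criterion also fails, since there are only two basins. The tip entropy test detects the fractal and recovers its uncertainty exponent.

## 6. The test in any phase space dimension

For balls, the flat value of $S_{bb}$ depends on $D$ and decays as $D^{-1/2}$ [3]. In Theorems 1–3 neither the flat value nor $\kappa$ depends on $D$. The dimension does affect how small $\varepsilon$ must be for a curved boundary to look flat.

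Suppose that the boundary in $\Omega$ is a $C^2$ hypersurface with unit normal $\nu$. Suppose also that at each of its points, the two tangent open balls of radius $R$ avoid it. Any two boundary points then satisfy

$$
|\nu(y)\cdot(y'-y)|\le\frac{|y'-y|^2}{2R}.
$$

A crossing in the direction $e_i$ can thus fail to be isolated only where $|\nu_i|\le\varepsilon/(2R)$. By the area formula, such crossings are counted with weight $|\nu_i|\,dA$. Since $\sum_i|\nu_i|\ge1$, we obtain $q\le D\varepsilon/(2R)$. Theorems 2(a) and 3(b) give

$$
1-\alpha_\varepsilon\le\frac{D\varepsilon}R,\qquad1-\hat\alpha\le\frac{D\varepsilon}R. \tag{24}
$$

With uniformly drawn tips, the tolerance $\theta=D\varepsilon/R$ therefore keeps the false positive rate of (20) at most $\delta$ for all such boundaries, at finite $\varepsilon\le R/D$ and for any $\ell$.

Combining the previous results gives a guarantee against both kinds of error.

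**Corollary 5.** *Given $\alpha\in(0,1)$, $c_2/c_1$, $M$ and $\delta$, one can choose $\ell$, $\theta$ and $N_b$, independent of $D$ and $\varepsilon$, such that the test (20) with uniformly drawn tips has the following properties.*

- *Every boundary satisfying (3) is declared fractal with probability at least $1-\delta$, at each $\varepsilon\le\varepsilon_0$.*
- *Every regular boundary is declared fractal with probability at most $\delta$, at each sufficiently small $\varepsilon$.*

**Proof.** Choose $\ell$ with $C_0\ell^{-\alpha}\le\kappa/2$, and set $\theta=\eta=\kappa/4$. Take $N_b$ from (21), with $\hat S_{bb}$ replaced by $1/(2n)$. The first claim follows from Theorem 3(c). The second follows from Theorem 3(b) as soon as $2q(\varepsilon)\le\theta$. ∎

The number $N_b$ counts boundary needles only. As with any method based on boundary boxes, the cost of finding them grows as they become rare.

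## 7. Conclusions

We have shown that the basin entropy of needles obeys the sharp inequality $S_t\le2S_b$, and that $S_t/S_b-1$ is its exact scaling exponent at the scale of observation. The resulting test can be run on the same basin diagrams as the $S_{bb}$ test. It separates boundaries of finite area from all fractal boundaries with power-law uncertainty, including some that the $S_{bb}$ test misses. Its flat value is exact on every grid and in every dimension, and both of its error probabilities are controlled.

These results have limits. A measurement at one scale cannot certify what happens below its resolution, so some hypothesis such as (3) is unavoidable. Without it, the characterization (12) still holds but involves all small scales. Our notion of fractality is based on volume, so it ignores structures of zero volume and dust of finite total perimeter. Finally, the constant $\kappa$ and the sample size (21) are worst-case bounds, and we have not tested the method numerically. Its practical cost on systems such as the Duffing oscillator and oscillator networks remains to be measured.

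## References

[1] C. Grebogi, S. W. McDonald, E. Ott, J. A. Yorke, Final state sensitivity: an obstruction to predictability, Phys. Lett. A 99 (1983) 415.

[2] A. Daza, A. Wagemakers, B. Georgeot, D. Guéry-Odelin, M. A. F. Sanjuán, Basin entropy: a new tool to analyze uncertainty in dynamical systems, Sci. Rep. 6 (2016) 31416.

[3] A. Puy, A. Daza, A. Wagemakers, M. A. F. Sanjuán, A test for fractal boundaries based on the basin entropy, Commun. Nonlinear Sci. Numer. Simul. 95 (2021) 105588; arXiv:2201.08606.

[4] A. Daza, A. Wagemakers, M. A. F. Sanjuán, Unpredictability and basin entropy, EPL 141 (2023) 43001.

[5] A. Gusso, L. E. de Mello, Fractal dimension of basin boundaries calculated using the basin entropy, Chaos Solitons Fractals 153 (2021) 111532.

[6] R. D. Vilela, V. M. de Oliveira, R. M. Grisi, A local probe for fractal boundaries, arXiv:2612.08982 (2026).

[7] A. Wagemakers, A. Srivastava, M. A. F. Sanjuán, Basin adjacency graphs: a new approach to characterizing basins of attraction, arXiv:2611.15626 (2026).

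[8] P. Kothari, A. Nayyeri, R. O'Donnell, C. Wu, Testing surface area, Proc. SODA (2014).

[9] J. Neeman, Testing surface area with arbitrary accuracy, Proc. STOC (2014); arXiv:1309.1387.

[10] J. Cheeger, B. Kleiner, A. Naor, Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$, Acta Math. 207 (2011) 291.

[11] B. Galerne, Computation of the perimeter of measurable sets via their covariogram. Applications to random sets, Image Anal. Stereol. 30 (2011) 39.

[12] L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

[13] D. H. Wolpert, D. R. Wolf, Estimating functions of probability distributions from a finite set of samples, Phys. Rev. E 52 (1995) 6841.

[14] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13.

[15] K. Falconer, Techniques in Fractal Geometry, Wiley, 1997.
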